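\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\def\C{\mathcal{C}}
\def\Y{\mathcal{Y}}
\def\R{\mathbb{R}}
\def\MCG{\mathrm{MCG}}
\def\e{\epsilon}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Acylindrical actions on quotients of the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Maher, Masai and Schleimer showed that the action of the mapping class group on the curve complex remains strongly WPD after coning off the symmetric curve sets, the non-maximal train track sets, or the compression body disc sets.
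We prove that all three actions are acylindrical.
The main step is to show that the compression bodies whose disc sets pass near two given distant curves all have a meridian in one list of bounded size.
It follows that the power in the extension theorem of Biringer, Johnson and Minsky is bounded in terms of the genus.

Subject code: 37E30, 20F65, 57K20.
\end{abstract}

\tableofcontents

\section{Introduction}

Coning off a family $\Y$ of uniformly quasiconvex subsets of a Gromov hyperbolic graph $X$ gives another hyperbolic space, the electrification $X_\Y$.
A group which acts on $X$ and preserves $\Y$ acts on $X_\Y$, and one would like to know which properties of the action survive.
We consider \emph{acylindricity}: for every $r$ there are $R$ and $N$ such that, whenever $d(x,y) \ge R$, at most $N$ group elements move both $x$ and $y$ by at most $r$.

Let $S$ be an orientable surface of genus $g$ with $n$ punctures, where $3g+n \ge 5$.
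The mapping class group $\MCG(S)$ acts acylindrically on the curve graph $\C(S)$, by work of Bowditch \cite{Bow}.
Maher, Masai and Schleimer \cite{MMS} studied three invariant families in $\C(S)$, which are uniformly quasiconvex by \cite{RS, MM3}.

Symmetric curve sets: each orbifold cover $S \to S'$ of degree at least two gives the set of components of preimages of curves in $S'$.
The electrification is $\C_q(S)$.

Non-maximal train track sets: each train track $\tau$ with a complementary region other than a trigon or a once-punctured monogon gives the set $\C(\tau)$ of curves it carries.
The electrification is $\C_\tau(S)$.

Disc sets: if $S$ is closed, each compression body $V$ with exterior boundary $S$ gives the set $D(V)$ of its \emph{meridians}, the essential curves bounding discs in $V$.
The electrification $\C_D(S)$ is quasi-isometric to the compression body graph.

The main theorem of \cite{MMS} is that these spaces have infinite diameter (assuming $2g+n>4$ for $\C_q(S)$), and that every loxodromic element acts weakly properly discontinuously (WPD).
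The constants there depend on the element.
Acylindricity is the uniform form of this statement, and we prove it in all three cases.

\begin{theorem}\label{thm:main}
The actions of $\MCG(S)$ on $\C_q(S)$, on $\C_\tau(S)$ and, for closed $S$, on $\C_D(S)$ are acylindrical.
So is the action on the space obtained by coning off any two, or all three, of the families at once.
These actions are non-elementary, provided that $2g+n>4$ whenever the symmetric curve sets are coned off.
\end{theorem}

The one other case treated in \cite{MMS} is $\C_\tau(S_{0,4})$, which is quasi-isometric to the curve graph itself.

In Section \ref{section:criterion} we determine exactly when an acylindrical action remains acylindrical on an electrification: this happens if and only if the positive translation lengths are bounded away from zero.
The condition can fail, see Remark \ref{remark:free}.
It is verified for the three families in Sections \ref{section:discs}, \ref{section:symmetric} and \ref{section:tracks}.
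Most of the work concerns disc sets, for which we prove the following.

\begin{theorem}\label{thm:finite}
Let $S$ be closed.
For every $k$ there are $R$ and $N$ with the following property.
For any curves $a$ and $b$ with $d(a,b) \ge R$ there is a set $\mathcal{M}$ of at most $N$ curves such that every compression body $V$ with $d(a, D(V)) \le k$ and $d(b, D(V)) \le k$ has a meridian in $\mathcal{M}$.
\end{theorem}

The closest earlier result is in the proof of the stability theorem of Maher and Schleimer \cite{MS}, who show that among infinitely many such compression bodies, infinitely many share a meridian.
The finite set in their argument grows with the subsurface projections between $a$ and $b$.
In Theorem \ref{thm:finite} it does not.

The \emph{limit set} of $V$ is the closure of $D(V)$ in the space of projective measured laminations.
Biringer, Johnson and Minsky \cite{BJM} proved that if it contains an invariant lamination of a pseudo-Anosov map, then some power of the map extends over a non-trivial subcompression body of $V$.
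Other proofs are in \cite{Ack, MS}.
Ackermann \cite{Ack}, building on Casson and Long \cite{CL}, also showed that for a given map only finitely many minimal compression bodies arise.
Mullican \cite{Mul1} showed that no single power works for all surfaces.
We bound both the power and the number of compression bodies in terms of the genus.

\begin{corollary}\label{cor:power}
For every $g \ge 2$ there is a $J$ with the following property.
For each pseudo-Anosov map $h$ of the closed surface of genus $g$, there is a set $\mathcal{W}(h)$ of at most $J$ non-trivial compression bodies such that
\begin{enumerate}
\item[(a)] $h^J$ extends over every member of $\mathcal{W}(h)$, and
\item[(b)] every compression body whose limit set contains the stable or the unstable lamination of $h$ contains a member of $\mathcal{W}(h)$.
\end{enumerate}
\end{corollary}

This concerns extension over a subcompression body.
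We do not settle the corresponding problem for extension over a whole three-manifold, which is studied in \cite{Mul2}, and we do not compute any of the constants.

Acylindricity of an electrification is known when distinct members of $\Y$ have small overlap, see \cite[Section 5]{DGO}.
Members of the families above can have unbounded overlap.
Hamenst\"adt \cite{Ham} studies the principal curve graph, a close relative of $\C_\tau(S)$, and shows that it is a quasi-tree and identifies its boundary.
For symmetric curve sets the finiteness we need is due to Masai \cite{Mas}.

\section{Electrifications of hyperbolic graphs}\label{section:criterion}

In this section $X$ is a connected $\delta$-hyperbolic graph, $G$ acts on $X$ by automorphisms, and $\Y$ is a $G$-invariant family of $Q$-quasiconvex sets of vertices.
The electrification $Z = X_\Y$ has one new vertex for each $Y \in \Y$, joined to every point of $Y$ by an edge of length $\tfrac12$.
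We write $O(1)$ for a quantity bounded in terms of $\delta$ and $Q$.

By Kapovich and Rafi \cite[Corollary 2.4]{KR}, $Z$ is hyperbolic, and each geodesic of $X$ is at Hausdorff distance $O(1)$ in $Z$ from a geodesic of $Z$ with the same endpoints.
So if $y$ is within $O(1)$ of a geodesic $[x,z]$ of $X$, then
\begin{equation}\label{eq:align}
d_Z(x,y) + d_Z(y,z) = d_Z(x,z) + O(1).
\end{equation}

\subsection{Axes}

The \emph{translation length} of $h$ is $\|h\|_X = \lim d_X(x, h^n x)/n$, and $h$ is \emph{loxodromic} if this is positive.
We use the following standard facts about hyperbolic spaces, see for example \cite{CDP}.

\begin{enumerate}
\item[(A1)] A loxodromic $h$ has an \emph{axis}: a map $\alpha \colon \R \to X$ such that $d_X(\alpha(s), \alpha(t)) = |s-t| + O(1)$, and $h^n \alpha(t)$ is within $O(1)$ of $\alpha(t + n\|h\|_X)$ for all $n$ and $t$.
Any two axes are at Hausdorff distance $O(1)$.

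\item[(A2)] Let $\rho$ be the Gromov product of $h^{-1}p$ and $hp$ at $p$.
If $d_X(p,hp) - 2\rho$ exceeds a constant depending on $\delta$, then $h$ is loxodromic, $\|h\|_X = d_X(p,hp) - 2\rho + O(1)$, and $p$ is within $\rho + O(1)$ of an axis.

\item[(A3)] Adjacent vertices have nearest points on $\alpha$ at distance $O(1)$.
There is a $k_0 = O(1)$ such that if two points of $Y \in \Y$ have nearest points $\alpha(s)$ and $\alpha(t)$ with $|s-t| \ge k_0$, then $Y$ comes within $k_0$ of both.

\item[(A4)] If $Y \in \Y$ comes within $K$ of $\alpha(s)$ and of $\alpha(t)$, then it comes within $k_0$ of $\alpha(u)$ whenever $s + K + k_0 \le u \le t - K - k_0$.
\end{enumerate}

For an acylindrical action there is an $\e_0 > 0$ such that every loxodromic element has translation length at least $\e_0$ \cite[Lemma 2.2]{Bow}.

\begin{lemma}\label{lemma:linear}
Let $h$ be loxodromic on $X$ with axis $\alpha$.
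Then for all $s \le t$,
\[ \left| d_Z(\alpha(s), \alpha(t)) - \frac{t-s}{\|h\|_X} \, \|h\|_Z \right| \le \|h\|_Z + O(1). \]
\end{lemma}

\begin{proof}
Put $a_n = d_Z(\alpha(s), h^n \alpha(s))$ for $n \ge 0$.
By \eqref{eq:align} we have $a_{m+n} = a_m + a_n + O(1)$, and hence $a_n = n \|h\|_Z + O(1)$.
If $n$ is the integer part of $(t-s)/\|h\|_X$, then \eqref{eq:align} also gives $a_n - O(1) \le d_Z(\alpha(s), \alpha(t)) \le a_{n+1} + O(1)$.
\end{proof}

\subsection{A criterion for acylindricity}

\begin{definition}
The family $\Y$ has \emph{bounded periods} if for every $K$ there is an $N$ with the following property.
Let $h \in G$ be loxodromic on $X$ with axis $\alpha$.
If some $Y \in \Y$ comes within $K$ of $\alpha(s)$ and of $\alpha(t)$, where $t - s \ge N \|h\|_X$, then $\|h\|_Z = 0$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that $G$ acts acylindrically on $X$.
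Then the following are equivalent.
\begin{enumerate}
\item[(a)] The action on $Z$ is acylindrical.
\item[(b)] There is an $\e > 0$ such that every $h \in G$ has $\|h\|_Z = 0$ or $\|h\|_Z \ge \e$.
\item[(c)] The family $\Y$ has bounded periods.
\end{enumerate}
\end{theorem}

\begin{proof}
We have recalled that (a) implies (b), and Lemma \ref{lemma:linear} shows that (b) implies (c).

Assume (c), and let $N$ be the constant for $K = k_0$.
Suppose $\|h\|_Z > 0$, so that $\|h\|_X \ge \e_0$.
By (A3), each edge of $X$ and each member of $\Y$ projects to a subset of $\alpha$ of diameter at most $N\|h\|_X + O(1)$.
Projecting a geodesic of $Z$ from $\alpha(0)$ to $h^n \alpha(0)$, and letting $n \to \infty$, gives
\[ \|h\|_Z \ge \frac{\|h\|_X}{N\|h\|_X + O(1)} \ge \frac{1}{N + O(1)/\e_0}. \]
This proves (b).

Now assume (b), and fix $r$.
It suffices to consider vertices $x$ and $y$ of $X$, with $d_Z(x,y)$ large in terms of $r$.
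Let $A_s$ be the set of elements moving both $x$ and $y$ by at most $s$ in $Z$.
We must bound the size of $A_r$.

Let $\gamma \colon [0,L] \to X$ be a geodesic from $x$ to $y$, and put $\phi(t) = d_Z(x, \gamma(t))$.
By \eqref{eq:align}, $d_Z(\gamma(s), \gamma(t)) = \phi(t) - \phi(s) + O(1)$ for $s \le t$.
Let $E$ be $2r$ plus a large constant $O(1)$.
For $j = 1,2,3$ let $I_j$ be the smallest interval containing every $t$ with $jE \le \phi(t) \le \phi(L) - jE$.

Take $g \in A_{2r}$ and $t \in I_1$.
The geodesics $[x,gx]$ and $[y,gy]$ of $X$ have diameter at most $2r + O(1)$ in $Z$, so neither passes within $2\delta$ of $g\gamma(t)$.
Since quadrilaterals are thin, $g\gamma(t)$ is within $2\delta$ of a point $\gamma(t')$, and $|\phi(t') - \phi(t)| \le 2r + O(1)$.
This inequality prevents $g$ from reversing the direction of $\gamma$.
Hence there is a number $\theta(g)$ such that
\begin{equation}\label{eq:shift}
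d_X\big(g\gamma(t), \gamma(t + \theta(g))\big) = O(1) \quad \text{for all } t \in I_1,
\end{equation}
and $I_{j+1} + \theta(g) \subset I_j$.
Evaluating at a point of $I_2$ shows that $\theta(g^{-1}g') = \theta(g') - \theta(g) + O(1)$ whenever all three elements lie in $A_{2r}$.

Let $C = O(1)$ be large, and suppose that $h \in A_{2r}$ has $\theta(h) \ge C$.
For $t \in I_2$ the points $h^{\pm 1}\gamma(t)$ are within $O(1)$ of $\gamma(t \pm \theta(h))$.
By (A2), $h$ is loxodromic on $X$, with $\|h\|_X \le 2\theta(h)$, and $\gamma(I_2)$ lies within $O(1)$ of an axis of $h$.
As $\gamma(I_2)$ has large diameter in $Z$, Lemma \ref{lemma:linear} gives $\|h\|_Z > 0$, and so $\|h\|_Z \ge \e$.
If $g \in A_r$ and $t \in I_3$, then $\gamma(t)$ and $\gamma(t + \theta(g))$ both lie near this axis, and are at most $2r + O(1)$ apart in $Z$.
Applying Lemma \ref{lemma:linear} again,
\begin{equation}\label{eq:ratio}
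|\theta(g)| \le M \theta(h) \quad \text{for all } g \in A_r,
\end{equation}
where $M$ depends only on $r$, $\e$, $\delta$ and $Q$.

Choose a maximal collection $g_1, \ldots, g_k$ in $A_r$ whose values of $\theta$ increase, with gaps at least $2C$.
Suppose $k \ge 2$, and let the smallest gap be $\rho = \theta(g_{i+1}) - \theta(g_i)$.
Then $h = g_i^{-1} g_{i+1}$ lies in $A_{2r}$ and $C \le \theta(h) \le 2\rho$.
By \eqref{eq:ratio} we have $(k-1)\rho \le 4M\rho$, so $k \le 4M+1$.

Finally, each $g \in A_r$ has $|\theta(g) - \theta(g_i)| < 2C$ for some $i$.
By \eqref{eq:shift}, $g_i^{-1}g$ moves both endpoints of $\gamma(I_1)$ by $O(1)$ in $X$.
These endpoints are far apart, so acylindricity on $X$ bounds the number of such elements.
This proves (a).
\end{proof}

\begin{remark}\label{remark:free}
The conditions can fail.
Let $X$ be the Cayley tree of the free group on $a$ and $b$, and let $\Y$ consist of all segments labelled $(ab^m)^m$, for $m \ge 1$.
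If $m \neq n$, such a segment shares at most one $a$-edge with the axis of $ab^n$.
So the members of $\Y$ have uniformly bounded projections to this axis, and $0 < \|ab^n\|_Z \le 1/n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three families have bounded periods, by Theorems \ref{thm:discs}, \ref{thm:symmetric} and \ref{thm:tracks} below.
Coning off more sets cannot increase translation lengths, so any union of them has bounded periods too.
Theorem \ref{thm:criterion} now gives acylindricity.

The three separate actions are non-elementary by \cite{MMS}.
A random walk on $\MCG(S)$ is loxodromic on each of them with probability tending to one \cite{MT}, so some $h$ is loxodromic on all of those under consideration.
By (A3) and Lemma \ref{lemma:linear}, the members of these families have uniformly bounded projections to an axis of $h$.
So $h$ remains loxodromic when they are coned off together.
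An acylindrical action with a loxodromic element is non-elementary unless the group is virtually cyclic \cite[Theorem 1.1]{Osi}.
\end{proof}

From now on $X = \C(S)$, and we write $d$ and $\|h\|$ for distance and translation length in $\C(S)$.
The loxodromic elements are the pseudo-Anosov maps \cite{MM1}.
Constants depend only on $S$ unless we say otherwise.

\section{The compression body graph}\label{section:discs}

In this section $S$ is closed, of genus $g \ge 2$.
We prove Theorem \ref{thm:finite}, and deduce the following.

\begin{theorem}\label{thm:discs}
The family of disc sets has bounded periods.
\end{theorem}

For a possibly empty multicurve $\Delta$, let $S[\Delta]$ be the compression body obtained from $S \times I$ by attaching two-handles along $\Delta$ and capping off spheres.
We recall from \cite[Section 2]{BV} that a compression body is determined by its disc set, and that $W$ is contained in $V$, written $W \le V$, exactly when $D(W) \subset D(V)$.
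In particular a mapping class extends over $V$ exactly when it preserves $D(V)$.
Moreover $S[\Delta] \le V$ exactly when $\Delta \subset D(V)$, and a strictly increasing chain of compression bodies has at most $2g$ terms.
By Dehn's lemma, an essential simple curve is a meridian if it is null-homotopic in $V$.
We write $i(c,V)$ for the least intersection number of $c$ with a meridian.

The proof of Theorem \ref{thm:finite} has two halves.
We first find a bounded list of curves, one of which has $i(c,V) \le 4$.
We then turn $c$ into a meridian by a bounded number of surgeries, with a bounded number of choices for each.

\subsection{Waves}

Let $\Delta$ be a union of disjoint meridians of $V$, and let $b$ be a meridian which meets $\Delta$, transversely.
Choose disjoint discs bounded by $\Delta$, and a transverse disc bounded by $b$.
An arc of intersection which is outermost on the latter cuts off a subarc $w \subset b$, called a \emph{wave}.
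It meets $\Delta$ only at its endpoints, and these lie on the same side of one component $m$.
They divide $m$ into arcs $\gamma_1$ and $\gamma_2$, and both curves $m_i = w \cup \gamma_i$ are null-homotopic in $V$.

Push $m_1$ and $m_2$ off $\Delta \cup w$, so that with $m$ they bound a pair of pants.
Then
\[ |m_1 \cap b| + |m_2 \cap b| \le |m \cap b| - 2. \]
At least one $m_i$ is essential, and both are if $m$ and $b$ are in minimal position.

\subsection{Curves which almost miss a meridian}

We use subsurface projections and the marking graph of Masur and Minsky \cite{MM2}.
This graph is connected and locally finite, with finitely many orbits of vertices, and every curve is a base curve of some marking.
For an essential subsurface $\Sigma$, possibly an annulus or $S$ itself, $d_\Sigma$ denotes the diameter of the union of the projections to $\Sigma$.
There is a constant $M_1$ for which the following hold.

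\begin{enumerate}
\item[(M1)] We have $d_\Sigma(x,y) \le M_1$ if $x$ and $y$ are disjoint curves cutting $\Sigma$, or adjacent markings, or if $x$ cuts $\Sigma$ and is a base curve of the marking $y$.
\item[(M2)] For every $M$ there is a $T$ such that any two markings at distance $T$ have $d_\Sigma > M$ for some $\Sigma$.
\item[(M3)] Any markings $\mu$ and $\nu$ are joined by a path on which every marking $\eta$ satisfies $d_\Sigma(\mu,\eta) + d_\Sigma(\eta,\nu) \le d_\Sigma(\mu,\nu) + M_1$ for all $\Sigma$.
\end{enumerate}

Here (M2) follows from the distance formula \cite[Theorem 6.12]{MM2}, and the paths in (M3) are resolutions of hierarchies, see also \cite[Theorem 4.4]{BHS}.
The next lemma is a weak form of results of Li \cite{Li} and of Masur and Schleimer \cite{MaS}.

\begin{lemma}\label{lemma:projection}
There is a constant $M_0$ such that if $\Sigma \ne S$, and every component $c$ of $\partial\Sigma$ has $i(c,V) \ge 5$, then $d_\Sigma(x,y) \le M_0$ for all $x,y \in D(V)$.
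\end{lemma}

\begin{proof}
Let $c$ now be the multicurve $\partial \Sigma$, with parallel components identified.
Choose a meridian $m$ minimizing $n = i(m,c)$.
It suffices to bound $d_\Sigma(x,m)$ for each meridian $x$, and by (M1) we may assume that $x$ meets $m$.
Put $c$, $m$ and $x$ pairwise in minimal position, and take a wave $w \subset x$.
Both $m_1$ and $m_2$ meet $c$ at least $n$ times, so $2|w \cap c| + n \ge 2n$.
Thus $w$ crosses $c$ at least three times.

If $\Sigma$ is not an annulus, it follows that $w$ contains an arc of $x \cap \Sigma$.
This arc misses $m$, which gives the bound.

If $\Sigma$ is an annulus, take a lift $\tilde x$ to the universal cover which crosses lifts $c_1, c_2, c_3$ of $c$ consecutively within a lift of $w$.
Let $t$ generate the stabilizer of $c_2$, and let $\tilde m$ be a lift of $m$ crossing $c_2$.
If $t^j \tilde m$ meets $\tilde x$, it does so outside the lift of $w$, and so it crosses $c_1$ or $c_3$.
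The translates of $c_1$ by powers of $t$ bound disjoint half-planes on one side of $c_2$, so $\tilde m$ crosses at most one of them.
The same holds for $c_3$.
So in the annular cover the images of $\tilde x$ and $\tilde m$ meet at most twice, which again gives the bound.
\end{proof}

\begin{proposition}\label{prop:near}
For every $k$ there are $R_1$ and $N_1$ with the following property.
If $d(a,b) \ge R_1$, there is a set $\mathcal{A}$ of at most $N_1$ curves, each at distance at least $\tfrac12 d(a,b) - R_1$ from $b$, such that whenever $D(V)$ comes within $k$ of both $a$ and $b$, some $c \in \mathcal{A}$ has $i(c,V) \le 4$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $k$.
Choose markings $\mu_a$ and $\mu_b$ with $a$ and $b$ as base curves, and join them by a path as in (M3).
Some marking $\mu$ on this path is within bounded distance, in $\C(S)$, of the midpoint of $[a,b]$.
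By quasiconvexity there is a constant $K_1$ such that each $V$ as in the statement has a meridian $m$, which is a base curve of a marking $\nu$ with $d_S(\mu,\nu) \le K_1$.

Put $M' = M_0 + (k+3)M_1$ and $M = \max\{K_1, 3M' + M_1\} + M_1$, and let $T$ be given by (M2).
For each marking $\eta$ at distance $T$ from $\mu$, choose $\Sigma(\eta)$ with $d_{\Sigma(\eta)}(\mu,\eta) > M$.
There are finitely many orbits of pairs of markings at distance $T$, so we may arrange that the curves of $\partial\Sigma(\eta)$ are within bounded distance of $\mu$ in $\C(S)$.
Let $\mathcal{A}$ consist of these curves, together with the base curves of all markings within distance $T$ of $\mu$.
This set does not depend on $V$, and has bounded size.
It is at bounded distance from the midpoint of $[a,b]$.

If $\nu$ is within $T$ of $\mu$, then $m \in \mathcal{A}$ and we are done.
Otherwise the path from $\mu$ to $\nu$ given by (M3) contains a marking $\eta$ at distance $T$ from $\mu$.
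For $\Sigma = \Sigma(\eta)$ we get
\begin{equation}\label{eq:large}
d_\Sigma(\mu,\nu) > \max\{K_1, 3M' + M_1\},
\end{equation}
and in particular $\Sigma \ne S$.

Suppose that every component $c$ of $\partial\Sigma$ has $i(c,V) \ge 5$.
For $R_1$ large, every curve within $k$ of $a$ or $b$ cuts $\Sigma$.
So (M1) and Lemma \ref{lemma:projection} show that $d_\Sigma(\mu_a,\nu)$ and $d_\Sigma(\mu_b,\nu)$ are at most $M'$.
By the choice of $\mu$ we have $d_\Sigma(\mu_a,\mu) \le 2M' + M_1$.
Hence $d_\Sigma(\mu,\nu) \le 3M' + M_1$, contradicting \eqref{eq:large}.
\end{proof}

\subsection{Derived multicurves}

Fix a hyperbolic metric on $S$.
Let $c$ be a geodesic multicurve and $b$ a simple closed geodesic such that $b \cup c$ fills $S$.
An \emph{arc} of $b$ is the closure of a component of $b \setminus c$.
A \emph{piece} is an arc of $b$, or a path in $c$ going at most once around a component.
A curve has \emph{length at most $L$} with respect to $(c,b)$ if it is homotopic to a concatenation of at most $L$ pieces.

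\begin{definition}
A multicurve is \emph{derived} from $c$ along $b$ if each of its components has length at most eight with respect to $(c,b)$.
\end{definition}

Such a component meets $c$ at most eight times, so it is within a bounded distance $d_0$ of every component of $c$.
The following count is in the spirit of Webb's work on tight geodesics \cite{Web}.

\begin{lemma}\label{lemma:count}
For every $k$ there is an $N_2$ such that if $d(c,b) \ge k+3$, then in total at most $N_2$ multicurves are derived from $c$ along curves within distance $k$ of $b$.
\end{lemma}

\begin{proof}
Let $b'$ and $b''$ be disjoint curves, both at distance at least three from $c$.
The components of $S \setminus (c \cup b')$ are polygons with at most $8g-4$ sides.
Each arc of $b''$ lies in one of them, and so is homotopic, relative to its endpoints, to a concatenation of at most $8g$ pieces for $(c,b')$.
By induction, all the curves in question have length at most $L = 8(8g)^k$ with respect to $(c,b)$.

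Let $\Gamma$ be the union of $c$ with one arc of $b$ from each parallel class.
This graph has boundedly many edges.
Each arc of $b$ is homotopic, relative to its endpoints, to an edge of $\Gamma$ with a subarc of $c$ added at each end.
So a curve of length at most $L$ is homotopic to an edge path in $\Gamma$ whose length is bounded in terms of $L$, and there are boundedly many of these.
\end{proof}

\subsection{Finding a meridian}

\begin{proposition}\label{prop:descent}
There is a constant $D$ with the following property.
Let $b \in D(V)$, and let $c$ be a curve with $i(c,V) \le 4$ and $d(c,b) \ge Dd_0 + 3$.
Then there are multicurves $c = c_0, c_1, \ldots, c_j$, with $j \le D$, each derived from the previous one along $b$, such that some component of $c_j$ is a meridian of $V$.
\end{proposition}

We fix $V$ and $b$, and call the passage to a derived multicurve a \emph{step}.
The lemmas below bound the number of steps independently of $V$, $b$ and $c$.
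We take $D$ to be this bound, so every multicurve that occurs fills with $b$.

\begin{lemma}\label{lemma:halve}
If $c$ is a curve with $i(c,V) = n \ge 1$, then one step leads to a curve $c'$ with $i(c',V) \le n/2$.
\end{lemma}

\begin{proof}
Among meridians with $i(m,c) = n$, choose one minimizing $i(m,b)$, and put it in minimal position with $b$ and $c$.
We claim that some arc $\beta$ of $b$ misses $m$.
This is clear if $m$ misses $b$.
Otherwise take a wave $w \subset b$, labelled so that $|\gamma_1 \cap c| \le \lfloor n/2 \rfloor$.
If $|w \cap c| \le 1$, then the meridian $m_1$ meets $c$ at most $\lfloor n/2 \rfloor + 1 \le n$ times, and meets $b$ fewer times than $m$ does.
This is impossible, so $w$ contains the required arc.

The endpoints of $\beta$ cut $c$ into two arcs, one of which meets $m$ at most $n/2$ times.
Let $c'$ be its union with $\beta$.
This curve is essential, as $b$ and $c$ form no bigons.
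\end{proof}

For the rest of this subsection a \emph{subsurface} is a compact connected $\Sigma \subset S$ whose boundary is non-empty and consists of essential curves, possibly parallel.
We place $\partial\Sigma$ close to its geodesic representative, in minimal position with $b$.
If $\Sigma$ is not an annulus, cutting it along an arc of $b \cap \Sigma$ gives one or two subsurfaces.
We may also attach a band to $\Sigma$ along an arc of $b \setminus \Sigma$, and then fill in any complementary disc.
Either operation, or one of each performed together, changes $\partial\Sigma$ by a step.

We say $\Sigma$ is \emph{generating} if $\pi_1 \Sigma \to \pi_1 V$ is onto.
Note that $\pi_1 S \to \pi_1 V$ is onto, and that a subsurface of a non-generating subsurface is non-generating.
We use two more observations.
First, a simple closed curve which leaves $\Sigma$ in a single essential arc is essential in $S$.
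Second, if a meridian leaves $\Sigma$ in a single arc, then attaching a band along that arc does not change the image of the fundamental group in $\pi_1 V$.

\begin{lemma}\label{lemma:generating}
If $\Sigma$ is generating, then one step leads either to a generating subsurface of larger Euler characteristic, or to a non-generating subsurface containing a meridian.
\end{lemma}

\begin{proof}
Call a meridian $m$, transverse to $b$, \emph{adapted} if $m \setminus \Sigma$ is either empty or a single arc which is a close push-off of an arc of $b \setminus \Sigma$.
Adapted meridians exist.
If $\pi_1\Sigma \to \pi_1 V$ has a kernel, the loop theorem gives a meridian in $\Sigma$.
If not, the map is an isomorphism, and as $V$ is irreducible, it is a product with $\Sigma$ as one end \cite[Theorem 10.2]{Hem}.
Then $V$ is also a product over the complement of $\Sigma$, and we take the boundary of the vertical disc over a push-off of any arc of $b \setminus \Sigma$.

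Choose an adapted $m$ minimizing $|m \cap b|$.
We claim that some arc $\beta$ of $b \cap \Sigma$ misses $m$.
This is clear if $m$ misses $b$.
Otherwise take a wave $w \subset b$, and note that its endpoints lie in $\Sigma$.
If $w$ leaves $\Sigma$ exactly once, choose $\gamma_i$ inside $\Sigma$.
If $w$ lies in $\Sigma$ but $m$ does not, choose the $\gamma_i$ which leaves $\Sigma$.
If both lie in $\Sigma$, choose $i$ so that $m_i$ is essential.
In each case $m_i$ is an adapted meridian meeting $b$ fewer times than $m$.
So $w$ leaves $\Sigma$ at least twice, and contains the required arc.

As $\pi_1 V$ is not cyclic, $\Sigma$ is not an annulus.
Cut it along $\beta$, and let $\Sigma_1$ be the component containing the connected set $m \cap \Sigma$.
Then $\chi(\Sigma_1) > \chi(\Sigma)$, so we are done if $\Sigma_1$ is generating.
If it is not, attach to it a band along $m \setminus \Sigma$, when this is non-empty.
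The result contains $m$, and has the same image in $\pi_1 V$ as $\Sigma_1$.
In particular it is not all of $S$, and it is a non-generating subsurface.
\end{proof}

\begin{lemma}\label{lemma:nongenerating}
If $\Sigma$ is non-generating and contains a meridian, then a bounded number of steps leads to a multicurve with a meridian as a component.
\end{lemma}

\begin{proof}
We stop as soon as a boundary component is a meridian, and assume below that this has not happened.
In particular $\Sigma$ is not an annulus.

Let $\Delta$ be a non-empty union of disjoint meridians in the interior of $\Sigma$.
Compress $\Sigma$ along $\Delta$, discard the closed components, and call the result $F$.
Set
\[ \kappa(\Sigma,\Delta) = |\partial F| - 2\chi(F). \]
A component of genus $p$ with $q$ boundary curves contributes $4p + 3q - 4$.
No component is a disc, since its boundary would be null-homotopic in $V$.
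So every contribution is positive.
The formula also shows that $\kappa$ is bounded above in terms of $S$, and that further compressions do not increase it.
Let $\kappa(\Sigma)$ be the minimum over $\Delta$.
It suffices to find a step to a non-generating subsurface $\Sigma'$, containing a meridian, with $\kappa(\Sigma') < \kappa(\Sigma)$.

Choose $\Delta$ realizing $\kappa(\Sigma)$, and subject to this minimizing $|\Delta \cap b|$.
If $\Delta$ meets $b$, take a wave $w \subset b$ with endpoints on $m \subset \Delta$.
Then $w$ does not lie in $\Sigma$.
For if it did, we could replace $m$ by those of $m_1$ and $m_2$ which are essential.
After compressing along $m_1$ and $m_2$ the curve $m$ bounds a disc, so this has the same effect on $F$ as compressing it further.
It would reduce $|\Delta \cap b|$ without increasing $\kappa$.
Two cases remain.

\emph{Case 1: $\Delta$ misses $b$, or $w$ leaves $\Sigma$ at least twice.}
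Then some arc $\beta$ of $b \cap \Sigma$ misses $\Delta$.
Cutting $F$ along $\beta$ raises $\chi(F)$ by one and changes $|\partial F|$ by one, so it lowers $\kappa$.
Cut $\Sigma$ along $\beta$, and let $\Sigma'$ be a component containing a curve of $\Delta$.
It is non-generating.
Discarding the other component, if there is one, lowers $\kappa$ further.

\emph{Case 2: $w$ leaves $\Sigma$ exactly once.}
Let $\Sigma'$ be obtained by attaching a band along $w \setminus \Sigma$.
The curve $m_1$ is a meridian in $\Sigma'$, disjoint from $\Delta$, which crosses the band once.
So $\Sigma'$ has the same image in $\pi_1 V$ as $\Sigma$, and is a non-generating subsurface.
We use the system $\Delta \cup m_1$.
Attaching the band to $F$ lowers $\chi(F)$ by one and changes $|\partial F|$ by one.
Compressing along $m_1$ then raises $\chi(F)$ by two.
It creates no closed component, as both sides of $m_1$ are joined to the boundary within the band.
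So $\kappa$ drops by at least one.

There is a complementary disc to fill in only if the band crosses an annulus component of $S \setminus \Sigma$.
In that case the band reduces $|\partial F|$, so $\kappa$ has dropped by three.
Filling in the disc either lowers $\kappa$ again, or closes up a component whose contribution was at least $-1$.
So $\kappa(\Sigma') < \kappa(\Sigma)$ here too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
At most three applications of Lemma \ref{lemma:halve} give a curve disjoint from a meridian.
If it is not itself a meridian, let $\Sigma$ be the complementary subsurface containing one.
Generating subsurfaces have negative Euler characteristic, so at most $2g$ applications of Lemma \ref{lemma:generating} lead to a non-generating subsurface containing a meridian.
Now apply Lemma \ref{lemma:nongenerating}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
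Let $\mathcal{A}$ be given by Proposition \ref{prop:near}.
Take $R$ so large that $d(c,b) \ge Dd_0 + k + 3$ for all $c \in \mathcal{A}$.
Let $\mathcal{M}$ consist of the components of all multicurves reached from a curve of $\mathcal{A}$ in at most $D$ steps, along curves within $k$ of $b$.
By Lemma \ref{lemma:count} its size is bounded in terms of $S$ and $k$.
Given $V$, choose $c \in \mathcal{A}$ with $i(c,V) \le 4$, and a meridian within $k$ of $b$.
Proposition \ref{prop:descent} gives a meridian in $\mathcal{M}$.
\end{proof}

\subsection{Periodic compression bodies}

To pass from meridians to invariant compression bodies we use a branching argument which goes back to Casson and Long \cite{CL}.

\begin{lemma}\label{lemma:branch}
Let $W$ be a compression body, possibly trivial, and let $e \notin D(W)$ be a curve.
There is a set $\mathcal{E}(W,e)$ of at most $6g-6$ compression bodies, each strictly containing $W$, such that every $V \ge W$ with $e \in D(V)$ contains one of them.
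\end{lemma}

\begin{proof}
Write $W = S[\Delta]$ with $i(\Delta,e)$ as small as possible.
If this is zero, take the single compression body $S[\Delta \cup e]$.
Otherwise each $V$ gives a wave $w \subset e$, with endpoints on some $m \subset \Delta$, and meridians $m_1$ and $m_2$.
These do not both lie in $D(W)$, since then replacing $m$ by them would reduce $i(\Delta,e)$ without changing $S[\Delta]$.
So $W < S[\Delta \cup m_1 \cup m_2] \le V$.
This compression body depends only on the parallel class of $w$ among the arcs of $e \setminus \Delta$, and there are at most $6g-6$ classes.
\end{proof}

\begin{lemma}\label{lemma:orbit}
There is a constant $B$ such that the following hold for every mapping class $f$ and every curve $e$.
\begin{enumerate}
\item[(a)] If $D(V)$ contains $e, fe, \ldots, f^{B-1}e$, then it contains the whole orbit of $e$ under $\langle f \rangle$.
\item[(b)] At most $B$ compression bodies are minimal among those whose disc sets contain this orbit.
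\end{enumerate}
\end{lemma}

\begin{proof}
Let $t(V)$ be the least $t \ge 0$ with $f^t e \notin D(V)$, or $\infty$ if there is none.
Let $\mathcal{T}$ be the smallest collection which contains the trivial compression body, and which contains $\mathcal{E}(W, f^{t(W)}e)$ whenever it contains some $W$ with $t(W) < \infty$.
Chains have bounded length, so $|\mathcal{T}|$ is at most a constant $B$.

Given $V$, let $W$ be maximal among the members of $\mathcal{T}$ contained in $V$.
Then $t(W) \le t(V)$, and strict inequality would contradict maximality, by Lemma \ref{lemma:branch}.
So $t(W) = t(V)$, and the function $t$ takes at most $B$ values.
If $t(V)$ is finite and positive, then $t(f^{-1}V) = t(V) - 1$.
Hence every finite value of $t$ is less than $B$.
So under the hypothesis of (a), $D(V)$ contains the forward orbit of $e$.
The same argument for $f^{-1}$ and $f^{B-1}e$ gives the backward orbit.

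Finally, if $D(V)$ contains the orbit, then $V$ contains some $W \in \mathcal{T}$ with $t(W) = \infty$.
By (a), $D(W)$ contains the orbit too.
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discs} and Corollary \ref{cor:power}]
Let $h$ be pseudo-Anosov with axis $\alpha$.
Let $k$ be the constant $k_0$ of (A4), increased to absorb the error in (A1).
Take $R$ and $N$ from Theorem \ref{thm:finite}.
Choose curves $a$ and $b$ on $\alpha$ with $R \le d(a,b) \le R + O(1)$, and let $\mathcal{M}$ be the resulting set.
By van der Waerden's theorem there is an $L$, depending only on $N$ and $B$, such that every colouring of $L$ consecutive integers with $N$ colours has a monochromatic arithmetic progression of length $B$.

For $m \in \mathcal{M}$ and $0 \le i < j \le L$, consider the compression bodies which are minimal among those whose disc sets contain the $\langle h^j \rangle$-orbit of $h^i m$.
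By Lemma \ref{lemma:orbit} there are at most $B$ of them, and $h^j$ permutes them.
Let $\mathcal{W}(h)$ be the set of all compression bodies which arise in this way.
It has at most $NL^2B$ members, each non-trivial and invariant under $h^{L!\,B!}$.
Let $J$ be a multiple of $L!\,B!$ which is at least $NL^2B$.

Suppose that $D(V)$ comes within $K$ of $\alpha(s)$ and $\alpha(t)$, and that $(t-s)/\|h\|$ is large in terms of $S$ and $K$.
Recall that $\|h\| \ge \e_0$.
By (A4) there are $L$ consecutive integers $i$ for which $D(h^{-i}V)$ comes within $k$ of both $a$ and $b$.
Colour each such $i$ by a curve $m \in \mathcal{M}$ with $h^i m \in D(V)$.
A monochromatic progression, of common difference $j \le L$, gives $B$ consecutive points of an $\langle h^j \rangle$-orbit in $D(V)$.
By Lemma \ref{lemma:orbit} the whole orbit lies in $D(V)$, and so $V$ contains a member of $\mathcal{W}(h)$.
In particular $h^J$ preserves a non-empty disc set, so $h$ has translation length zero on $\C_D(S)$.
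This proves Theorem \ref{thm:discs}.

If the limit set of $V$ contains an invariant lamination of $h$, then a ray of $\alpha$ lies in a bounded neighbourhood of $D(V)$ \cite[Section 2]{BJM}.
So the previous paragraph applies to $V$, which proves Corollary \ref{cor:power}.
\end{proof}

\section{The co-symmetric curve graph}\label{section:symmetric}

We return to surfaces with $3g+n \ge 5$.

\begin{theorem}\label{thm:symmetric}
The family of symmetric curve sets has bounded periods.
\end{theorem}

Here the analogue of Theorem \ref{thm:finite} is known.

\begin{lemma}[{Masai \cite[Lemma 4.5]{Mas}}]\label{lemma:masai}
For every $D_0$ there are $D_1$ and $D_2$, depending only on $S$ and $D_0$, such that if $Y$ is a symmetric curve set and $d(a,b) > D_1$, then at most $D_2$ distinct translates of $Y$ come within $D_0$ of both $a$ and $b$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
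Let $h$ be pseudo-Anosov with axis $\alpha$.
Suppose that $Y$ comes within $K$ of $\alpha(s)$ and $\alpha(t)$, where $t - s \ge N\|h\|$.
Take $D_0 = k_0 + O(1)$, and put $u = s + K + k_0$ and $v = t - K - k_0 - D_2\|h\|$.
By (A4), the sets $Y, h^{-1}Y, \ldots, h^{-D_2}Y$ all come within $D_0$ of $\alpha(u)$ and $\alpha(v)$.
As $\|h\| \ge \e_0$, these points are more than $D_1$ apart once $N$ is large in terms of $S$ and $K$.
By Lemma \ref{lemma:masai} two of the sets coincide.
So a power of $h$ preserves $Y$, and $h$ has translation length zero on $\C_q(S)$.
\end{proof}

\section{Non-maximal train tracks}\label{section:tracks}

\begin{theorem}\label{thm:tracks}
The family of non-maximal train track sets has bounded periods.
\end{theorem}

A pair of curves is \emph{maximally filling} if, in minimal position, its complementary regions are squares, hexagons and once-punctured bigons.
In \cite{MMS} it is shown that curves near distant points of the axis of a suitable pseudo-Anosov map are maximally filling.
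We need to bound the required distance by a fixed number of periods.
To do so we puncture the hexagons, and use the lower bound on translation lengths for the resulting surface.

\subsection{The depth of a pair of curves}

The \emph{index} of a region $U$, with any punctures removed, is $\chi(U)$ minus a quarter for each corner and a half for each cusp.
It is additive when regions are glued along sides.
Given transverse curves $a$ and $b$, we say a finite set $P \subset S \setminus (a \cup b)$ is \emph{balanced} if every complementary region $U$ satisfies
\[ \ind(U) = -\tfrac12 \, \#\{\text{punctures and points of $P$ in $U$}\}. \]
In this case there are no unpunctured bigons, so $a$ and $b$ are in minimal position.
Summing over the regions gives $|P| = 4g-4+n$, so the topological type of $S \setminus P$ depends only on $S$.

\begin{definition}
If $a$ and $b$ are maximally filling, let $P$ consist of one point in each hexagon.
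The \emph{depth} $\dep(a,b)$ is the distance between $a$ and $b$ in $\C(S \setminus P)$, which is at least three.
For all other pairs we set $\dep(a,b) = 2$.
\end{definition}

For any balanced set $P$ we have
\begin{equation}\label{eq:depth}
\dep(a,b) \ge d_{\C(S \setminus P)}(a,b).
\end{equation}
Indeed, if the right-hand side is at least three, then each region is a disc containing at most one puncture or point of $P$.
Its index then shows that it is a square, a punctured bigon, or a hexagon containing a point of $P$, and equality holds.

The next lemma is a variant of the nesting lemma of Masur and Minsky \cite{MM1}.

\begin{lemma}\label{lemma:lipschitz}
Depth is $1$-Lipschitz in each variable.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $\dep(a,b') \ge \dep(a,b) - 1$ when $b'$ is disjoint from $b$.
We may assume that $a$ and $b$ are maximally filling.
Realize all three curves as geodesics.
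In each region of $S \setminus (a \cup b)$, every arc of $b'$ is parallel to a side lying in $b$.
So $b'$ cuts each hexagon into squares and one hexagon, each punctured bigon into squares and one punctured bigon, and each square into squares.
Place the points of $P$ in the smaller hexagons.
On erasing $b$, additivity of index shows that $P$ is balanced for $a$ and $b'$.
As $b$ and $b'$ are disjoint in $S \setminus P$, the claim follows from \eqref{eq:depth}.
\end{proof}

\subsection{Depth along an axis}

\begin{lemma}\label{lemma:cylinder}
There are constants $K_2$ and $\e_1 > 0$ with the following property.
If $h$ is pseudo-Anosov with maximal invariant laminations, then some curve $x$ within $K_2$ of its axis satisfies $\dep(h^i x, h^j x) \ge \e_1 |i-j|$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Give $S$ a flat metric in which $h$ is affine.
It has cone angle $\pi$ at each puncture, and $3\pi$ at each point of a finite set $P$.
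Vorobets \cite{Vor} showed that a unit area translation surface with marked points contains a flat cylinder with circumference bounded above, and area bounded below, in terms of the topology.
Applying this to the orientation double cover, we find a flat cylinder in $S \setminus P$ whose modulus is bounded below.
Its core $x$ has bounded extremal length at a point of the Teichm\"uller axis of $h$.
The curves of bounded extremal length along a Teichm\"uller geodesic form a uniform unparameterized quasigeodesic in $\C(S)$ \cite{MM1}.
So $x$ is within bounded distance of the axis of $h$.
Cylinders are used in the same way by Tang and Webb \cite{TW}.

The invariant foliations have no closed leaves, so $x$ is neither horizontal nor vertical.
Hence for $i \ne j$ the curves $h^i x$ and $h^j x$ are straight, with different slopes.
In each complementary region the angles at consecutive corners sum to $\pi$, and the Gauss--Bonnet formula says exactly that $P$ is balanced.
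The map $h$ is also pseudo-Anosov on $S \setminus P$.
Its translation length on $\C(S \setminus P)$ is at least some $\e_1 > 0$ depending only on the topological type \cite{MM1}.
Displacement is at least translation length, so the result follows from \eqref{eq:depth}.
\end{proof}

\subsection{Carried curves}

We may assume that tracks are trivalent.
No branch can be added to a maximal track, so a subtrack of a non-maximal track is non-maximal.
Left and right splits preserve the complementary regions, and a central split gives a subtrack of either, so splitting also preserves non-maximality.
Recall that the vertex cycles of a track pass over each branch at most twice, and form a set of bounded diameter in $\C(S)$.

\begin{lemma}\label{lemma:transversal}
If $u$ is carried by a non-maximal track $\sigma$, then some curve $c$, within bounded distance of the vertex cycles of $\sigma$, has $\dep(c,u) = 2$.
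\end{lemma}

\begin{proof}
Pass to the subtrack on which $u$ has positive weight.
If a complementary region contains an essential curve, take it to be $c$.
If $u$ passes over each branch at most once in each direction, take $c = u$.
We assume that neither holds.
Then all regions are discs or once-punctured discs, and one of them has index at most $-1$.

Foliate a tie neighbourhood of $\sigma$ transversely to the ties, with $u$ as a leaf.
Extend this to a singular foliation $\mathcal{F}$ of $S$ with one singularity in each region, placed at the puncture if there is one, and with one prong for each cusp.
Take a shortest subarc of $u$ whose two ends cross a common tie in the same direction.
It meets each tie at most three times.
Close it up along the tie, and perturb the result to be transverse to $\mathcal{F}$.
Resolve each double point in the way which preserves transversality, and let $c$ be a component.

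The simple closed curve $c$ is transverse to $\mathcal{F}$, so by the Poincar\'e--Hopf formula it bounds neither a disc nor a once-punctured disc.
It is homotopic to an edge path of bounded length in $\sigma$, and so it is within bounded distance of the vertex cycles.
The sides of each region of $S \setminus (c \cup u)$ are alternately transverse and tangent to $\mathcal{F}$.
So its index is the sum of the indices of those regions of $S \setminus \sigma$ whose singularities it contains.
Hence $c$ and $u$ are in minimal position, and some region has index at most $-1$.
They are therefore not maximally filling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tracks}]
Let $h$ be pseudo-Anosov with axis $\alpha$.
If its invariant laminations are not maximal, then $h$ is not loxodromic on $\C_\tau(S)$ \cite[Section 4]{MMS}.
So suppose they are maximal, and let $x$ be given by Lemma \ref{lemma:cylinder}.
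Suppose that a non-maximal track $\tau$ carries curves $u_0$ and $u_1$ within $K$ of $\alpha(s)$ and $\alpha(t)$, where $t - s \ge N\|h\|$.
We shall bound $N$.
Constants may now depend on $K$.

The geodesic $[u_0,u_1]$ passes within bounded distance of at least $N-1$ consecutive points $h^i x$.
Let $v$ be a vertex cycle of $\tau$.
As triangles are thin, for $u = u_0$ or $u = u_1$ the geodesic $[v,u]$ passes within bounded distance of two points $h^i x$ and $h^j x$ with $|i-j| \ge N/2 - 2$.

Split the subtrack of $\tau$ filled by $u$ until it becomes $u$.
The vertex cycles of a splitting sequence form a uniform unparameterized quasigeodesic \cite[Theorem 1.3]{MM3}.
So the sequence contains non-maximal tracks $\sigma$ and $\sigma'$ whose vertex cycles are within bounded distance of $h^i x$ and $h^j x$ respectively.
After relabelling, $\sigma$ carries $\sigma'$.
Apply Lemma \ref{lemma:transversal} to $\sigma$ and a vertex cycle $u'$ of $\sigma'$.
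This gives curves $c$ and $u'$, within a bounded distance $K'$ of $h^i x$ and $h^j x$, with $\dep(c,u') = 2$.
By Lemmas \ref{lemma:lipschitz} and \ref{lemma:cylinder},
\[ \e_1 (N/2 - 2) \le \dep(h^i x, h^j x) \le 2 + 2K'. \]
This bounds $N$ in terms of $S$ and $K$.
\end{proof}

\end{document}
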